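\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathscr{P}(\mathbb{R})}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{\Large\bf Generalized Dyson Brownian motion and the McKean-Vlasov equation without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
\begin{center}{\bf Abstract}\end{center}
We study the generalized Dyson Brownian motion (GDBM) and its McKean-Vlasov limit for potentials $V$ that are only of class $C^1$. Under a one-sided growth bound on $V'$, we prove that the Kolmogorov distance between two weak solutions never increases. This gives uniqueness and the law of large numbers with no assumption on $V''$. For confining $V$, every solution converges to a stationary measure, however many such measures there are. For compactly supported data the rate is exponential under an explicit one-cut condition, which covers all confining $C^2$ convex potentials and $x^4/4+cx^2/2$ for all $c>-2$. For confining $V$ the law of large numbers remains valid up to times exponentially large in $N$, and it is uniform on $[0,\infty)$ exactly when the solution converges to the equilibrium measure. Finally, we discuss double-well potentials and disprove two conjectures of Li, Li and Xie.
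\end{minipage}
\end{center}

\noindent{\bf Key words and phrases:} Generalized Dyson Brownian motion, McKean-Vlasov equation, non-convex potential, Kolmogorov distance, comparison principle, metastability.

\section{Introduction}

\subsection{Background}

Let $\beta\geq1$ and $\Delta_N=\{x\in\R^N:x_1<\dots<x_N\}$. The $\beta$-ensemble with potential $V$ is the probability measure
$$
\pi_N(dx)=\frac1{Z_N}\prod_{i<j}|x_i-x_j|^\beta\exp\Big(-\frac{\beta N}{2}\sum_{i=1}^NV(x_i)\Big)dx,\qquad x\in\Delta_N .
$$
Suppose that $V$ is continuous and $\liminf_{|x|\to\infty}V(x)/\log(1+x^2)>1$. Then the Voiculescu free entropy
$$
\Sigma_V(\mu)=-\iint\log|x-y|\,\mu(dx)\mu(dy)+\int V\,d\mu
$$
has a unique minimizer $\mu_V$ in the space $\PR$ of probability measures. This equilibrium measure has compact support, and under $\pi_N$ the empirical measure converges to it in probability. See \cite{Joh} and \cite[Section 2.6]{AGZ}.

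Throughout the paper we write $b=-V'/2$. The generalized Dyson Brownian motion is the Langevin dynamics of $\pi_N$:
\begin{equation}\label{SDE}
d\lambda_N^i=\sqrt{\frac2{\beta N}}\,dW^i+v_i(\lambda_N)\,dt,\qquad
v_i(x)=\frac1N\sum_{j\neq i}\frac1{x_i-x_j}+b(x_i).
\end{equation}
It is due to Dyson \cite{Dy}, and its limit $N\to\infty$ for quadratic $V$ was found by Chan \cite{Ch} and by Rogers and Shi \cite{RS}. We also allow $\beta=\infty$, and then call \eqref{SDE} the \emph{noiseless system}. Initial configurations are deterministic unless stated otherwise.

The empirical measure $L_N(t)=\frac1N\sum_i\delta_{\lambda^i_N(t)}$ is expected to follow the McKean-Vlasov equation
$$
\partial_t\mu_t+\partial_x\big(\mu_t(H\mu_t+b)\big)=0,\qquad H\mu(x)={\rm P.V.}\int\frac{\mu(dy)}{x-y}.
$$
Let $\mathcal T$ be the set of $f\in C^2(\R)$ such that $f'$ has compact support, and put
$$
\mathcal A_f(\mu)=\frac12\iint\frac{f'(x)-f'(y)}{x-y}\,\mu(dx)\mu(dy)+\int bf'\,d\mu .
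$$
A \emph{weak solution} is a weakly continuous curve $(\mu_t)_{t\ge0}$ in $\PR$ such that
\begin{equation}\label{MV}
\langle\mu_t,f\rangle=\langle\mu_0,f\rangle+\int_0^t\mathcal A_f(\mu_s)\,ds,\qquad f\in\mathcal T .
\end{equation}
A measure $\nu\in\PR$ is \emph{stationary} if $\mathcal A_f(\nu)=0$ for all $f\in\mathcal T$. For $V\in C^1$ the measure $\mu_V$ is stationary, as one sees by differentiating $\Sigma_V$ along the images of $\mu_V$ under $x\mapsto x+sf'(x)$.

\subsection{Motivation}

Li, Li and Xie \cite[Theorems 1.2--1.4]{LLX}, see also \cite{LLX2}, studied \eqref{MV} as the Wasserstein gradient flow of $\Sigma_V$, a structure that goes back to Biane and Speicher \cite{BS}. For $V\in C^2$ with $V''$ bounded below, and under growth conditions, they proved uniqueness and the law of large numbers $L_N(t)\to\mu_t$. For convex $V$ they proved that $\mu_t\to\mu_V$, and they conjectured the same for several non-convex classes. Later work has gone in three directions.

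\emph{Uniqueness.} Bertucci, Debbah, Lasry and Lions \cite{BDLL} characterized the limit as a viscosity solution, for drifts satisfying a one-sided Lipschitz condition. Bertucci, Lasry and Lions \cite[Section 5]{BLL} treat some singular drifts, through a comparison lemma in which one of the two solutions has a bounded density.

\emph{Long time behavior.} Donati-Martin, Groux and Ma\"{\i}da \cite{DGM} proved that $\mu_t\to\mu_V$ for $V=x^4/4+cx^2/2$, $c\ge-2$, and compactly supported data. Their proof gives no rate, and rests on showing that this potential admits only one possible stationary limit. Mustapha \cite{Mu} obtained an exponential rate for negative $c$ of small modulus. For potentials with deep wells, $\mu_t$ need not converge to $\mu_V$ \cite[Section 7.1]{BS}. We know of no earlier result that gives convergence for general confining $V$.

\emph{Uniformity in time.} Guillin, Le Bris and Monmarch\'e \cite{GLM} proved a law of large numbers that is uniform in time, with rate $N^{-1/2}$, for quadratic $V$.

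The purpose of this paper is to treat all three questions for general $C^1$ potentials.

\subsection{The comparison principle}

Let $F_\mu(x)=\mu((-\infty,x])$. Formally, $F=F_{\mu_t}$ solves
$$
\partial_tF+\partial_xF\,(\Lambda F+b)=0,\qquad \Lambda F(x)={\rm P.V.}\int\frac{F(x)-F(y)}{(x-y)^2}\,dy .
$$
The comparison principle for this equation is the basis of \cite{BDLL}. Its particle version appears in \cite{Sn} and \cite[Section 4.3]{AGZ}.

Our starting point is that the principle is strict once the two solutions are shifted vertically. If $F-\widetilde F$ has a positive maximum at $x$, the terms containing $b$ cancel there, and $\Lambda(F-\widetilde F)(x)$ is at least a multiple of that maximum. This margin does not depend on the regularity of $b$. We use it to absorb the error made in smoothing a weak solution, and also the Brownian noise.

\subsection{Main results}

We use two hypotheses, the second of which implies the first.
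\begin{itemize}
\item[(A)] $V\in C^1(\R)$, and $-xV'(x)\le\gamma(1+x^2)$ for some $\gamma>0$ and all $x$.
\item[(B)] $V\in C^1(\R)$, and $\liminf_{|x|\to\infty}xV'(x)>2$.
\end{itemize}
Let $d_K(\mu,\nu)=\sup_x|F_\mu(x)-F_\nu(x)|$ be the Kolmogorov distance. Write $\mu\approx_{\delta,r}\nu$ if
$$
F_\mu(x-r)-\delta\le F_\nu(x)\le F_\mu(x+r)+\delta\qquad\text{for all }x .
$$
This relation is symmetric and invariant under $x\mapsto-x$, and its parameters add under composition. The L\'evy distance $d_L(\mu,\nu)=\inf\{\eps:\mu\approx_{\eps,\eps}\nu\}$ is a complete metric for weak convergence.

The first result constructs the particle system.

\begin{theorem}\label{Th1}
Assume (A) and let $\lambda_N(0)\in\Delta_N$. For $1\le\beta<\infty$, equation \eqref{SDE} has a unique strong solution, which stays in $\Delta_N$ for all $t\geq 0$. For $\beta=\infty$ it has at least one such solution.
\end{theorem}

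For $\beta=\infty$, the statements below apply to any such solution. The second result concerns uniqueness and the law of large numbers.

\begin{theorem}\label{Th2}
Assume (A).

(i) Any two weak solutions satisfy, for all $t\geq0$,
$$
\sup_x\big(F_{\mu_t}-F_{\nu_t}\big)\le\sup_x\big(F_{\mu_0}-F_{\nu_0}\big),\qquad\text{hence}\quad d_K(\mu_t,\nu_t)\le d_K(\mu_0,\nu_0).
$$

(ii) Every $\mu_0\in\PR$ is the initial value of exactly one weak solution. If $\beta\in[1,\infty]$ and $L_N(0)\to\mu_0$ weakly, then for every $T$ we have $\sup_{t\le T}d_L(L_N(t),\mu_t)\to0$ almost surely.
\end{theorem}

The third result describes the long time behavior.

\begin{theorem}\label{Th3}
Assume (B).

(i) For every $\mu_0\in\PR$ there is a stationary measure $\mu_\infty$ such that $d_K(\mu_t,\mu_\infty)$ decreases to $0$ as $t\to\infty$. Either $\mu_V$ is the only stationary measure, and then every solution converges to it, or there is a continuum of stationary measures.

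(ii) Suppose in addition that $V\in C^2$, that $\supp\mu_V$ is an interval $[a_-,a_+]$, and that
\begin{equation}\label{h}
h(x):=\frac1\pi\int_{a_-}^{a_+}\frac{V'(x)-V'(y)}{x-y}\,\frac{dy}{\sqrt{(y-a_-)(a_+-y)}}>0\qquad\text{for all }x\in\R .
\end{equation}
Then for every $R_0$ there is $c_0>0$ such that, whenever $\supp\mu_0\subset[-R_0,R_0]$,
$$
d_K(\mu_t,\mu_V)\le2e^{-c_0t},\qquad t\ge0 .
$$
These additional assumptions hold whenever $V$ is $C^2$ and convex.
\end{theorem}

The last result says for how long the particles follow $\mu_t$.

\begin{theorem}\label{Th4}
Assume (B), and let $\beta\in[1,\infty]$ and $\mu_0\in\PR$.

(i) For every $\eps>0$ there are $c_1>0$ and a weak neighborhood $U$ of $\mu_0$ such that, for all large $N$ and all initial configurations with $L_N(0)\in U$,
$$
\mathbb P\Big(\sup_{t\le e^{c_1N}}d_L(L_N(t),\mu_t)>\eps\Big)\le e^{-c_1N}.
$$

(ii) Suppose that $V\in C^2$, that $\mu_0$ has compact support, and that $d_L(L_N(0),\mu_0)\le N^{-1/2}$. For every $p>0$ there is $C_p$ such that, for all large $N$,
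$$
\mathbb P\Big(\sup_{t\le N^p}d_L(L_N(t),\mu_t)>C_p\sqrt{\frac{\log N}N}\Big)\le N^{-p}.
$$

(iii) Suppose that $\beta<\infty$ and $L_N(0)\to\mu_0$ weakly. Then
$$
\lim_{N\to\infty}\ \sup_{t\ge0}\ \mathbb E\,d_L(L_N(t),\mu_t)=0\quad\text{if and only if}\quad\mu_\infty=\mu_V .
$$
\end{theorem}

\subsection{Remarks}

\begin{remark}\rm
Of the hypotheses in \cite[Theorems 1.2 and 1.3]{LLX}, we keep only the bound on $-xV'(x)$. The $C^2$ regularity, the lower bound on $V''$, the growth of $V$ and the logarithmic moment of the initial data are all removed. In particular $V'$ may be nowhere differentiable, which no one-sided Lipschitz condition allows. Since $\mathcal T\subset C_b^2$, our uniqueness class contains that of \cite{LLX}.
\end{remark}

\begin{remark}\rm
For $V=0$, the contraction in $d_K$ is a property of free convolution due to Bercovici and Voiculescu \cite{BV}. For viscosity solutions with Lipschitz drift it can be read off from \cite{BDLL}, because constants may be added to $F$. Theorem \ref{Th2} establishes it for all weak solutions and for continuous drifts. The use of energy dissipation to find a stationary limit point follows \cite{DGM}. The comparison of $N$ particles with a multiple of $N$ particles is borrowed from \cite{GLM}, where it is done in $W_2$ and without a shift of the indices.
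\end{remark}

\begin{remark}\rm
Under (B), a solution with compactly supported initial value stays in a fixed interval $[-R,R]$, by Lemma \ref{conf}. There $W_p^p\le(2R)^pd_K$, so Theorem \ref{Th3} also gives convergence in every Wasserstein distance. We do not address Wasserstein convergence for data with unbounded support, and we obtain no rate in $t$ outside the setting of Theorem \ref{Th3} (ii). The rate in Theorem \ref{Th4} (ii) is not claimed to be optimal. For smooth potentials and short times, much finer estimates are proved in \cite{HL}.
\end{remark}

Section 2 proves Theorem \ref{Th1}, and Section 3 proves Theorem \ref{Th2}. In Section 4 we prove Theorem \ref{Th4} (i) and (ii). Section 5 contains the proofs of Theorem \ref{Th3} and Theorem \ref{Th4} (iii). Double-well potentials are discussed in Section 6.

\section{Generalized Dyson Brownian motion}

\subsection{It\^o's calculus and proof of Theorem \ref{Th1}}

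As long as $\lambda_N$ stays in $\Delta_N$, It\^o's formula gives, for $f\in C^2$,
\begin{equation}\label{Ito}
d\langle L_N,f\rangle=\big(\mathcal A_f(L_N)+\kappa_N\langle L_N,f''\rangle\big)dt+dM_N^f,\qquad \kappa_N=\frac1N\Big(\frac1\beta-\frac12\Big),
\end{equation}
where $M_N^f$ is a local martingale with $d\langle M_N^f\rangle=\frac{2}{\beta N^2}\langle L_N,f'^2\rangle dt$. For $f=x^2$, hypothesis (A) bounds the drift by $2+\gamma(1+\langle L_N,x^2\rangle)$. By stopping and Gronwall's inequality, no particle reaches infinity in finite time.

Let $\beta<\infty$. By Veretennikov's theorem \cite{Ve}, an SDE with bounded measurable drift and constant nondegenerate diffusion matrix has a unique strong solution. By localization, \eqref{SDE} has a unique strong solution until it leaves every compact subset of $\Delta_N$. For $b=0$ and $\beta\ge1$ this never happens \cite[Lemma 4.3.3]{AGZ}, and by Girsanov's theorem the same holds for bounded $b$. Truncating $b$ shows that no collision occurs before the exit from $[-K,K]^N$, for any $K$. This proves the first assertion.

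For $\beta=\infty$, Peano's theorem gives a local solution $y$. The energy
$$
E_N(y)=-\frac1{N^2}\sum_{i\ne j}\log|y_i-y_j|+\frac1N\sum_iV(y_i)
$$
satisfies
\begin{equation}\label{energy}
\frac d{dt}E_N(y(t))=-\frac2N\sum_i\dot y_i(t)^2 .
\end{equation}
On bounded time intervals the positions are bounded and the energy is bounded above, so the gaps are bounded below. Hence $y$ extends to all times. \fin

\subsection{Ordering and confinement}

\begin{lemma}\label{order}
Let $x,y\in\Delta_N$ and $0\le k<N$. Suppose that $x_j\le y_{j+k}$ for all $j\le N-k$, with equality for $j=i$. Then $v_i(x)\le v_{i+k}(y)$, and the inequality is strict if $k\geq1$.
\end{lemma}
{\it Proof}. We have $b(x_i)=b(y_{i+k})$, and $(x_i-x_j)^{-1}\le(y_{i+k}-y_{j+k})^{-1}$ for $j\le N-k$, $j\ne i$. The $k$ remaining terms of $v_i(x)$ are negative, and the $k$ remaining terms of $v_{i+k}(y)$ are positive. \fin

\begin{lemma}\label{conf}
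Assume (B). For every $R_0$ there are $R$ and $n_0$ such that every noiseless system of $n\ge n_0$ particles that starts in $[-R_0,R_0]$ stays in $[-R+1,R-1]$ for all time.
\end{lemma}
{\it Proof}. By symmetry it suffices to find an upper bound. Choose $\theta>1$ and $R_1>R_0$ with $b(x)\le-\theta/x$ for $x\geq R_1$. We build a barrier from Stieltjes' electrostatic description of the Laguerre zeros \cite[Chapter VI]{Sz}.

Let $\alpha=2(\theta-1)n-1$, with $n$ so large that $\alpha>1$ and $\alpha^2-1\geq(\theta-1)^2n^2$. Let $s_1>\dots>s_n>0$ be the zeros of the Laguerre polynomial $u$ of degree $n$ and parameter $\alpha$. The equation $xu''+(\alpha+1-x)u'+nu=0$ gives
$$
\sum_{j\ne i}\frac1{s_i-s_j}=\frac12-\frac{\alpha+1}{2s_i}.
$$
The function $g=e^{-x/2}x^{(\alpha+1)/2}u$ vanishes at $0$ and at $\infty$, and solves
$$
g''+Qg=0,\qquad Q=\frac{\theta n}x-\frac{\alpha^2-1}{4x^2}-\frac14 .
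$$
Since $g^2$ is convex where $Q<0$, it cannot vanish at both ends of such an interval. Therefore $(\theta-1)^2n/(4\theta)\le s_i\le4\theta n$.

Put $w_i=4\theta nR_1/s_i$. Then $w\in\Delta_n$ and $R_1\le w_i\le16\theta^2R_1/(\theta-1)^2$. Moreover
$$
\sum_{j\ne i}\frac{w_i}{w_i-w_j}=\sum_{j\ne i}\frac{s_j}{s_j-s_i}=n-1-\frac{s_i}2+\frac{\alpha+1}2<\theta n ,
$$
so $v_i(w)<0$ for all $i$. Initially $y_i<w_i$ for all $i$. At a first time with $y_i=w_i$ for some $i$, we would have $\dot y_i\ge0$, whereas Lemma \ref{order} gives $\dot y_i\le v_i(w)<0$. \fin

Once Theorem \ref{Th2} is proved, the same confinement follows for weak solutions with compactly supported initial value.

\section{McKean-Vlasov limit as $N\to\infty$}

In this section we assume (A). A \emph{$\kappa$-solution} is a weakly continuous curve in $\PR$ that satisfies \eqref{MV} with $\mathcal A_f(\mu)$ replaced by $\mathcal A_f(\mu)+\kappa\langle\mu,f''\rangle$. Weak solutions have $\kappa=0$. By \eqref{Ito}, the empirical measure of a noiseless system of $n$ particles has $\kappa=-1/(2n)$.

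\subsection{Poisson regularization}

Let $P_\eta(x)=\frac{\eta}{\pi(x^2+\eta^2)}$ for $\eta>0$. For a finite positive measure $\mu$, put
$$
G_\mu(z)=\int\frac{\mu(dy)}{z-y},\qquad B_\mu=\int\Big(1+\frac{|b(y)|}{1+y^2}\Big)\mu(dy),
$$
and $F_\mu^\eta=P_\eta*F_\mu$, $\rho^\eta_\mu=P_\eta*\mu=\partial_xF^\eta_\mu$. An integration by parts in $H\rho_\mu^\eta={\rm Re}\,G_\mu(\cdot+i\eta)$ shows that
$$
G_\mu(x+i\eta)=\Lambda F^\eta_\mu(x)-i\pi\rho_\mu^\eta(x).
$$
When $B_\mu<\infty$, we define the regularized flux
\begin{equation}\label{flux}
J_\mu^\eta(x)=-\frac1{2\pi}{\rm Im}\,G_\mu(x+i\eta)^2+P_\eta*(b\mu)(x)=\rho^\eta_\mu\,\Lambda F^\eta_\mu(x)+P_\eta*(b\mu)(x).
\end{equation}

\begin{lemma}\label{poisson}
For every $\kappa$-solution, $t\mapsto B_{\mu_t}$ is locally integrable, and
\begin{equation}\label{Feta}
F^\eta_{\mu_t}(x)=F^\eta_{\mu_0}(x)+\int_0^t\big(-J^\eta_{\mu_s}+\kappa\,\partial_x\rho^\eta_{\mu_s}\big)(x)\,ds .
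\end{equation}
\end{lemma}
{\it Proof}. Let $\chi\in C_c^\infty$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $K\ge1$, take $f(0)=0$ and $f'(y)=\chi(y/K)\,y(1+y^2)^{-3/2}$. Then $f$ and $f''$ are bounded uniformly in $K$, so $\int_0^T\langle\mu_t,bf'\rangle dt$ is bounded uniformly in $K$. By (A) we have $bf'\le\gamma/2$. Fatou's lemma, applied to $\gamma/2-bf'$, gives the first assertion.

By dominated convergence, the equation now extends to all $f\in C^2$ with $f''$ bounded and $|f'(y)|\le C/(1+y^2)$. Take $f(y)=\int_{-\infty}^{x-y}P_\eta$ and $z=x+i\eta$. Then $\langle\mu,f\rangle=F^\eta_\mu(x)$ and $f'(y)=-P_\eta(x-y)=\frac1\pi{\rm Im}(z-y)^{-1}$, so
$$
\frac{f'(y)-f'(y')}{y-y'}=\frac1\pi\,{\rm Im}\,\frac1{(z-y)(z-y')} .
$$
Thus $\mathcal A_f(\mu)=-J^\eta_\mu(x)$ and $\langle\mu,f''\rangle=\partial_x\rho^\eta_\mu(x)$. \fin

We measure the continuity of $V'$ by
$$
\omega_L(r)=\sup\{|V'(x)-V'(y)|:\ |x|\le L,\ |x-y|\le r\}.
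$$

\begin{lemma}\label{touch}
Let $\mu,\nu$ be finite positive measures with $B_\mu,B_\nu<\infty$. Suppose that $D=F^\eta_\mu-F^\eta_\nu$ attains its maximum over $\R$ at $x\in[-L,L]$. Then $\rho^\eta_\mu(x)=\rho^\eta_\nu(x)=:\rho$, and for $0<r\le1$,
$$
J^\eta_\mu(x)-J^\eta_\nu(x)\ge\rho\Big(\int\frac{D(x)-D(y)}{(x-y)^2}\,dy-\omega_L(r)\Big)-\frac{C_L\eta}{r^2}(B_\mu+B_\nu),
$$
where $C_L$ depends only on $L$ and $V$.
\end{lemma}
{\it Proof}. The first assertion is $D'(x)=0$. For $|y-x|>r$ we have $1+y^2\le(1+(L+1)^2)(x-y)^2/r^2$. Splitting the integral at $|y-x|=r$ therefore gives
$$
|P_\eta*(b\mu)(x)-b(x)\rho|\le\int P_\eta(x-y)|b(y)-b(x)|\,\mu(dy)\le\frac{\omega_L(r)}2\rho+\frac{C_L\eta}{r^2}B_\mu .
$$
The same bound holds for $\nu$. When we subtract the two expressions \eqref{flux}, the terms $b(x)\rho$ cancel. \fin

We shall twice use the following fact. Let $t\mapsto D(t,\cdot)$ be the indefinite integral of an integrable function with values in $C([-L,L])$. Then $m(t)=\max_{[-L,L]}D(t,\cdot)$ is absolutely continuous, and for almost every $t$,
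\begin{equation}\label{max}
m'(t)=\partial_tD(t,x)\quad\text{at every maximum point }x .
\end{equation}
Indeed, for almost every $t$ both $m$ and $D$ are differentiable at $t$, the latter in $C([-L,L])$, and $s\mapsto m(s)-D(s,x)\geq0$ vanishes at $s=t$.

\begin{proposition}\label{comp}
Let $\mu_t$ be a $\kappa$-solution and $\nu_t$ a $\kappa'$-solution on $[0,T]$, and put $D(t,x)=F^\eta_{\mu_t}(x)-F^\eta_{\nu_t}(x)$. Let $\delta,L>0$ and $0<r\le1$ satisfy
\begin{itemize}
\item[(a)] $|D(t,x)|\le\delta/2$ for $|x|\ge L$ and $t\le T$;
\item[(b)] $\omega_L(r)+(|\kappa|+|\kappa'|)/\eta\le\delta/L$.
\end{itemize}
Then, for $t\le T$,
$$
\sup_xD(t,x)\le\max\Big\{\sup_xD(0,x),\,\delta\Big\}+\frac{C_L\eta}{r^2}\int_0^T(B_{\mu_s}+B_{\nu_s})\,ds .
$$
\end{proposition}
{\it Proof}. Let $m(t)=\max_{[-L,L]}D(t,\cdot)$. Suppose that $m(t)>\delta$, and let $x$ be a maximum point. By (a), $|x|<L$, the maximum is global, and
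$$
\int\frac{D(t,x)-D(t,y)}{(x-y)^2}\,dy\ge\frac\delta2\Big(\frac1{L-x}+\frac1{L+x}\Big)\ge\frac\delta L .
$$
Since $|P_\eta'|\le P_\eta/\eta$, both $|\partial_x\rho^\eta_{\mu_t}(x)|$ and $|\partial_x\rho^\eta_{\nu_t}(x)|$ are at most $\rho/\eta$. By \eqref{Feta}, \eqref{max}, Lemma \ref{touch} and (b),
$$
m'(t)\le C_L\eta r^{-2}(B_{\mu_t}+B_{\nu_t})\qquad\text{almost everywhere on }\{m>\delta\}.
$$
Integrating gives the bound on $[-L,L]$, and (a) gives it elsewhere. \fin

\subsection{Proof of Theorem \ref{Th2} (i)}

Fix $T$ and $\delta>0$. The family $\{\mu_t,\nu_t:t\le T\}$ is compact, hence tight. So there is $L$ such that (a) holds for all $\eta\le1$. Since $V'$ is continuous, there is $r$ with $\omega_L(r)\le\delta/L$, which is (b). Also $\sup_xD(0,x)\le\sup_x(F_{\mu_0}-F_{\nu_0})$. Letting $\eta\to0$ in Proposition \ref{comp}, we get
$$
F_{\mu_t}(x)-F_{\nu_t}(x)\le\max\Big\{\sup_y(F_{\mu_0}-F_{\nu_0})(y),\,\delta\Big\}
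$$
at all common continuity points, and then at all $x$ by right continuity. The supremum on the right is nonnegative, so letting $\delta\to0$ completes the proof. \fin

\subsection{Proof of Theorem \ref{Th2} (ii)}

Uniqueness follows from (i). For the rest we adapt the compactness argument of \cite{RS,LLX}.

Let $g$ be smooth and nondecreasing, with $g=0$ on $(-\infty,1]$ and $g=1$ on $[2,\infty)$. For $K\in\mathbb N$ put $f_K(x)=g(K^{-1}\log(1+x^2))$. Then $f_K\in\mathcal T$ and $|f_K''|\le C/K$, and (A) gives $bf_K'\le C/K$. Hence $\mathcal A_{f_K}\le C/K$ on $\PR$.

Choose a countable set $\mathcal T_0\subset\mathcal T$ containing the $f_K$, such that every $f\in\mathcal T$ is a $C_b^2$-limit of elements of $\mathcal T_0$ whose derivatives vanish outside a common compact set. By Doob's inequality, $\mathbb E\sup_{t\le T}|M_N^f(t)|^2\le C_{f,T}N^{-2}$. This is summable, so almost surely $\sup_{t\le T}|M^f_N(t)|\to0$ for all $f\in\mathcal T_0$ and all $T$.

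On this event, \eqref{Ito} gives
$$
\limsup_{N\to\infty}\ \sup_{t\le T}\ \langle L_N(t),f_K\rangle\le\langle\mu_0,f_K\rangle+CT/K .
$$
So $\{L_N(t):t\le T,\ N\geq1\}$ is tight. For $f\in\mathcal T_0$, the functions $t\mapsto\langle L_N(t),f\rangle$ are equicontinuous, because $\mathcal A_f$ is bounded. By the Arzel\`a-Ascoli theorem, $(L_N)$ is relatively compact in $C([0,T],\PR)$.

Since $\mathcal A_f$ is weakly continuous, every limit point solves \eqref{MV} with initial value $\mu_0$. By uniqueness the whole sequence converges. Every $\mu_0$ is a limit of empirical measures of points of $\Delta_N$, so this also proves existence. \fin

\section{The law of large numbers over long times}

\subsection{A quantitative estimate}

\begin{proposition}\label{long}
Assume (B), and let $R_0>0$. There are $R,C\geq1$, depending only on $V$ and $R_0$, with the following property. Let $\beta\in[1,\infty]$, $\supp\mu_0\subset[-R_0,R_0]$ and $\delta,r\in(0,1]$. Suppose that
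$$
2R\,\omega_R(4r)\le\delta\qquad\text{and}\qquad L_N(0)\approx_{\delta,r}\mu_0 .
$$
Then, with $\xi=N\delta r/(12R)$,
$$
\mathbb P\big(L_N(t)\approx_{4\delta,6r}\mu_t\ \text{ for all }t\le e^{\xi/2}\big)\ge1-CN^2e^{-\xi}.
$$
\end{proposition}
{\it Proof}. Take $R$ from Lemma \ref{conf}, applied to $R_0+1$. We may assume that $\delta<1/4$ and $CN^2e^{-\xi}<1$, since otherwise there is nothing to prove. For $C$ large, this gives
\begin{equation}\label{small}
\xi\ge1,\qquad N\delta\ge12,\qquad e^{-\xi/2}\le\frac1{\sqrt C\,N}\le\frac{\delta r}{\sqrt C}.
\end{equation}
Put $T=e^{\xi/2}$, $M=\lceil e^\xi\rceil$ and $n=MN$. For $C$ large we have $n\ge n_0$. We compare both $\mu_t$ and $L_N(t)$ with a noiseless system $y$ of $n$ particles, whose empirical measure we denote by $\nu_t$.

\medskip
{\bf (1) The noiseless system follows $\mu_t$.} Let $\eta=R/(n\delta)$, so that $\eta\le re^{-\xi}$. The empirical measure of the quantiles $F_{\mu_0}^{-1}(l/n)$, $1\le l\le n$, is within $1/n$ of $\mu_0$ in $d_K$. Moving these points slightly, we obtain $y(0)\in\Delta_n$, with coordinates in $[-R_0-1,R_0+1]$, such that
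$$
\nu_0\approx_{1/n,r}\mu_0\qquad\text{and}\qquad\sup_x|F^\eta_{\nu_0}-F^\eta_{\mu_0}|\le\delta .
$$
Both $\mu_t$ and $\nu_t$ are supported in $[-R+1,R-1]$ for all $t$, so $B_{\mu_t}$ and $B_{\nu_t}$ are bounded in terms of $R$ and $V$.

Apply Proposition \ref{comp} with $L=R$, in both orders. Condition (a) holds because $\eta/\pi\le\delta/2$. Condition (b) holds because $\omega_R(r)\le\delta/(2R)$ and $1/(2n\eta)=\delta/(2R)$. By \eqref{small} we have $\eta T/r^2\le\delta/\sqrt C$. So, for $C$ large, $\sup_x|F^\eta_{\nu_t}-F^\eta_{\mu_t}|\le3\delta/2$ on $[0,T]$.

Every probability measure $\mu$ satisfies
$$
F_\mu(x-r)-\frac\eta{\pi r}\le F_\mu^\eta(x)\le F_\mu(x+r)+\frac\eta{\pi r},
$$
and $\eta/(\pi r)\le\delta/4$ for $C$ large. Therefore
\begin{equation}\label{step1}
\nu_t\approx_{2\delta,2r}\mu_t,\qquad t\le T .
\end{equation}

{\bf (2) Shifted differences.} Let $q=\lfloor N\delta\rfloor+1$ and $k=qM$, so that $\delta<k/n\le2\delta$. For $1\le l\le n$, put $i(l)=\lceil l/M\rceil$ and $x_l=\lambda_N^{i(l)}$. Thus each particle of $\lambda_N$ is repeated over a block of $M$ indices. Define
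$$
z_l=x_l-y_{l+k},\qquad l\in I=\{1,\dots,n-k\}.
$$
Since $L_N(0)\approx_{\delta+1/n,\,2r}\nu_0$, we have
$$
F_{L_N(0)}(y_{l+k}(0)+2r)\ge\frac{l+k-1}n-\delta>\frac{i(l)-1}N .
$$
Hence $z_l(0)\le2r$. Let $\tau$ be the first time at which $\max_lz_l=4r$.

The drift of $z_l$ equals
\begin{equation}\label{drift}
\frac1n\sum_{m\in I\setminus\{l\}}A_{lm}+\frac1n\sum_{m>n-k}\frac1{x_l-x_m}-\frac1n\sum_{m\le k}\frac1{y_{l+k}-y_m}+b(x_l)-b(y_{l+k}),
\end{equation}
where the antisymmetric array $A$ is given by
$$
A_{lm}=\begin{cases}
-\dfrac{z_l-z_m}{(x_l-x_m)(y_{l+k}-y_{m+k})},& i(l)\ne i(m),\\[3mm]
\dfrac1{z_l-z_m},& i(l)=i(m).
\end{cases}
$$
The denominator in the first case is positive. The second term of \eqref{drift} is negative, and the third is at most $-k/(2Rn)\le-\delta/(2R)$. If $0\le z_l\le4r$, then $b(x_l)-b(y_{l+k})\le\omega_R(4r)/2\le\delta/(4R)$. So in that range the drift of $z_l$ is at most
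$$
\frac1n\sum_{m\in I\setminus\{l\}}A_{lm}-\frac\delta{4R}.
$$

{\bf (3) A Lyapunov function.} Let $\varphi(u)=e^u-1-u-u^2/2$ for $u\ge0$, and $\varphi(u)=0$ for $u\le0$. Then $\varphi\in C^2$, the function $\varphi''=(e^u-1)_+$ is nonnegative and convex, and $\varphi''\le2\varphi'+1$. Put $a=\xi/r=N\delta/(12R)$ and $\Phi(z)=\varphi(az)$.

If $l$ and $m$ lie in different blocks, then $(\Phi'(z_l)-\Phi'(z_m))A_{lm}\le0$. If they lie in the same block, this quantity is at most $(\Phi''(z_l)+\Phi''(z_m))/2$, because $\Phi''$ is convex. Symmetrizing, we get
$$
\frac1n\sum_{l\in I}\Phi'(z_l)\sum_{m\in I\setminus\{l\}}A_{lm}\le\frac{M}{2n}\sum_{l\in I}\Phi''(z_l)=\frac1{2N}\sum_{l\in I}\Phi''(z_l).
$$
The It\^o correction is $(\beta N)^{-1}\sum_l\Phi''(z_l)$, and $\Phi'(z_l)=0$ when $z_l\le0$. So before time $\tau$ the drift of $\sum_l\Phi(z_l)$ is at most
$$
\sum_{l\in I}\Big(-\frac\delta{4R}\Phi'(z_l)+\frac3{2N}\Phi''(z_l)\Big)\le n\,\frac{3a^2}{2N}\le nN .
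$$
Here we used $\Phi''\le2a\Phi'+a^2$ and $3a/N=\delta/(4R)$.

It follows that $\mathbb E\sum_l\Phi(z_l(T\wedge\tau))\le n(e^{2\xi}+NT)$. Since $\Phi(4r)\ge e^{4\xi}/2$ and $n\le2Ne^\xi$, we obtain
$$
\mathbb P(\tau\le T)\le8N^2e^{-\xi}.
$$

{\bf (4) Conclusion.} On $\{\tau>T\}$ we have $x_l\le y_{l+k}+4r$ for all $l\in I$ and $t\le T$. Hence $F_{L_N(t)}(x+4r)\ge F_{\nu_t}(x)-2\delta$ for all $x$. Now repeat (2) and (3) after the reflection $x\mapsto-x$. With probability at least $1-16N^2e^{-\xi}$, we get $L_N(t)\approx_{2\delta,4r}\nu_t$ on $[0,T]$. Together with \eqref{step1}, this proves the proposition. \fin

\subsection{Proof of Theorem \ref{Th4} (i) and (ii)}

For (i), we may assume $\eps\le1$. Let $\delta=\eps/5$, and choose a compactly supported $\mu_0'$ with $d_K(\mu_0,\mu_0')\le\delta/2$. By Theorem \ref{Th2}, $d_K(\mu_t,\mu_t')\le\delta/2$ for all $t$. Take $R$ from Proposition \ref{long} for $\mu_0'$, and choose $r\le\delta/2$ with $2R\omega_R(4r)\le\delta$. Let $U=\{\nu:d_L(\nu,\mu_0)<r\}$. If $L_N(0)\in U$, then $L_N(0)\approx_{\delta,r}\mu_0'$. Proposition \ref{long} now gives (i) with $c_1=\delta r/(24R)$.

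For (ii), choose $C'\geq1$ such that $2R\omega_R(4r)\le C'r$ for $r\le1$. Apply Proposition \ref{long} with $r=A\sqrt{\log N/N}$ and $\delta=C'r$. Then $\xi=C'A^2\log N/(12R)$, and it suffices to take $A$ large in terms of $p$. \fin

\begin{corollary}\label{stab}
Assume (B). For every $\mu_0$ and $\eps>0$, there is a weak neighborhood $U$ of $\mu_0$ such that $\sup_{t\ge0}d_L(\mu_t,\nu_t)\le\eps$ for every weak solution with $\nu_0\in U$.
\end{corollary}
{\it Proof}. Apply Theorem \ref{Th4} (i), with $U$ open, to noiseless systems with $L_N(0)\to\nu_0$. Then let $N\to\infty$ and use Theorem \ref{Th2} (ii). \fin

\section{Long time behavior of the McKean-Vlasov equation}

In this section we assume (B).

\subsection{Proof of Theorem \ref{Th3} (i)}

{\bf (1) Stationary measures have no atoms.} Let $\nu$ be stationary and $x_0\in\R$. Take $f'(x)=\eps\psi((x-x_0)/\eps)$, where $\psi\in C_c^1$ and $\psi'(0)=1$. As $\eps\to0$, the difference quotient of $f'$ stays bounded and converges to the indicator function of $\{(x_0,x_0)\}$. Also $bf'\to0$ uniformly. Hence $0=\lim\mathcal A_f(\nu)=\nu(\{x_0\})^2/2$.

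In particular, weak convergence to a stationary measure implies convergence in $d_K$.

\medskip
{\bf (2) Regular initial data.} Suppose that $\mu_0$ has compact support and a density bounded by $K$. Start noiseless systems at $y_l(0)=F_{\mu_0}^{-1}(l/n)$, and denote their empirical measures by $L_n$. Since $|y_l(0)-y_m(0)|\ge|l-m|/(Kn)$, the energies $E_n(y(0))$ are bounded above uniformly in $n$. By Lemma \ref{conf}, $E_n(y(t))$ is bounded below uniformly in $t$ and in $n\geq n_0$. So \eqref{energy} and the Cauchy-Schwarz inequality give
$$
\sum_{j=0}^\infty\ \sup_{0\le s\le1}W_1\big(L_n(j+s),L_n(j)\big)^2\le\int_0^\infty\frac1n\sum_l\dot y_l(t)^2\,dt\le C .
$$
By Theorem \ref{Th2} and Fatou's lemma, the same bound holds with $\mu_t$ in place of $L_n(t)$.

The supports of the $\mu_t$ are uniformly bounded. So along a subsequence of integers $j$, the measures $\mu_{j+s}$ converge to one measure $\mu_\infty$, uniformly in $s\in[0,1]$. Passing to the limit in
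\begin{equation}\label{statlim}
\langle\mu_{j+1}-\mu_j,f\rangle=\int_0^1\mathcal A_f(\mu_{j+s})\,ds
\end{equation}
shows that $\mu_\infty$ is stationary. By (1), $d_K(\mu_j,\mu_\infty)\to0$ along the subsequence. By Theorem \ref{Th2} (i), applied to the constant solution $\mu_\infty$, the function $t\mapsto d_K(\mu_t,\mu_\infty)$ is nonincreasing. Hence it tends to $0$.

\medskip
{\bf (3) General initial data.} The measures treated in (2) are weakly dense in $\PR$. By Corollary \ref{stab}, for every $\eps>0$ the curve $\mu_t$ stays within L\'evy distance $\eps$ of a convergent solution. So $\mu_t$ is Cauchy as $t\to\infty$, and has a weak limit $\mu_\infty$. This limit is stationary by \eqref{statlim}. As in (2), $d_K(\mu_t,\mu_\infty)$ decreases to $0$.

Finally, the map $\mu_0\mapsto\mu_\infty$ is $1$-Lipschitz for $d_K$ and fixes every stationary measure. If $\nu\ne\mu_V$ is stationary, the image of the segment $(1-s)\mu_V+s\nu$, $0\le s\le1$, is a continuous path of stationary measures from $\mu_V$ to $\nu$. \fin

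\subsection{Proof of Theorem \ref{Th3} (ii)}

Write $\nu=\mu_V$. We use the classical one-cut formulas, see \cite[Section 11.2]{PS} or \cite[Chapter IV]{ST}. If $V\in C^2$ and $\supp\nu=[a_-,a_+]$, then $\nu$ has the density
$$
\rho_\nu(x)=\frac{h(x)}{2\pi}\sqrt{(x-a_-)(a_+-x)}\,\mathbf 1_{[a_-,a_+]}(x),
$$
and
$$
G_\nu(x)+b(x)=-\frac{h(x)}2\sqrt{(x-a_-)(x-a_+)},\qquad x>a_+ .
$$
The function $h$ is continuous.

If $V$ is convex, then $\supp\nu$ is an interval \cite[Theorem IV.1.10]{ST} and $h\ge0$. A zero of $h$ would force $V'$ to be constant on $[a_-,a_+]$, and then $\rho_\nu=0$. So \eqref{h} holds for convex $V$.

\medskip
{\bf (1) A barrier.} Choose $R$ such that $\nu$ and all $\mu_t$ are supported in $[-R+1,R-1]$. Let $\sigma$ be the arcsine law on $[a_+,R+1]$, so that $G_\sigma(z)^2=(z-a_+)^{-1}(z-R-1)^{-1}$. We estimate the flux of $\nu+\eps\sigma$ for $0<\eps\le1$.

Since $G_\nu$ is bounded on $(a_+,\infty)$, Fubini's theorem and partial fractions give
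$$
G_\nu(z)G_\sigma(z)=\int\frac{G_\sigma(x)\,\nu(dx)}{z-x}+\int\frac{G_\nu(x)\,\sigma(dx)}{z-x}.
$$
By \eqref{Feta} and stationarity, $J_\nu^\eta=0$. Expanding the square in \eqref{flux}, we obtain
$$
J^\eta_{\nu+\eps\sigma}=\eps P_\eta*\big(G_\sigma\nu+(G_\nu+b)\sigma\big)-\frac{\eps^2}{2\pi}{\rm Im}\,G_\sigma(\cdot+i\eta)^2 .
$$
The one-cut formulas show that $G_\sigma\nu+(G_\nu+b)\sigma=-\zeta(x)\,dx$, where
$$
\zeta(x)=\frac{h(x)}{2\pi}\sqrt{\frac{x-a_-}{R+1-x}}\ \mathbf 1_{[a_-,R+1)}(x).
$$
Moreover, for $x\le R$,
$$
-\frac1{2\pi}{\rm Im}\,G_\sigma(x+i\eta)^2=\frac{P_\eta(x-R-1)-P_\eta(x-a_+)}{2(R+1-a_+)}\le\eta .
$$
Hence
\begin{equation}\label{barrier}
J^\eta_{\nu+\eps\sigma}(x)\le-\eps P_\eta*\zeta(x)+\eta,\qquad x\le R .
\end{equation}
By \eqref{h}, the function $\zeta(x)+\rho_\nu(x)/(2(x-a_-))$ is continuous and positive on $(a_-,R]$, and tends to $+\infty$ at $a_-$. Let $3c_0>0$ be its infimum on this interval.

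\medskip
{\bf (2) Comparison.} Fix $T$, and put $\eps=\eps(t)=e^{-c_0t}$ and
$$
D(t,x)=F^\eta_{\nu+\eps\sigma}(x)-2\eps-F^\eta_{\mu_t}(x),\qquad m(t)=\max_{[-R,R]}D(t,\cdot).
$$
Then $m(0)\le0$. Choose $d>0$ with $a_-+2d<a_+$ and $F_\nu(a_-+2d)\le\eps(T)/2$. For all small $\eta$ and all $t\le T$,
$$
D(t,x)\le-\eps\quad\text{for }x\le a_-+d,\qquad D(t,x)<0\quad\text{for }x\ge R .
$$
Suppose that $m(t)>0$, and let $x$ be a maximum point. Then $x\in(a_-+d,R)$ and the maximum is global. Integrating over $y\le a_-$ only, we find
$$
\int\frac{D(t,x)-D(t,y)}{(x-y)^2}\,dy\ge\frac\eps{x-a_-}.
$$
Fix $r\le1$ with $\omega_R(r)\le\eps(T)/(4R)$, so that $\omega_R(r)\le\eps/(2(x-a_-))$. Apply Lemma \ref{touch} to $\nu+\eps\sigma$ and $\mu_t$, and note that $\rho\geq\rho^\eta_\nu(x)$. This gives
$$
J^\eta_{\mu_t}(x)\le J^\eta_{\nu+\eps\sigma}(x)-\frac{\eps\rho_\nu^\eta(x)}{2(x-a_-)}+C_T\eta ,
$$
with $C_T$ independent of $\eta$. Now $\partial_tD=c_0\eps(2-F^\eta_\sigma)+J^\eta_{\mu_t}$. By \eqref{max} and \eqref{barrier}, almost everywhere on $\{m>0\}$,
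$$
m'(t)\le\eps\Big(2c_0-P_\eta*\zeta(x)-\frac{\rho^\eta_\nu(x)}{2(x-a_-)}\Big)+(C_T+1)\eta .
$$
As $\eta\to0$, we have $P_\eta*\zeta\to\zeta$ and $\rho_\nu^\eta\to\rho_\nu$ uniformly on $[a_-+d,R]$. So the bracket is negative for small $\eta$, and $m(t)\le(C_T+1)\eta T$ on $[0,T]$.

Letting $\eta\to0$ gives $F_{\mu_t}\ge F_\nu-2e^{-c_0t}$ for $t\le T$. The constant $c_0$ does not depend on $T$, so this holds for all $t$. The upper bound follows by reflection, after decreasing $c_0$ if necessary. \fin

\subsection{Proof of Theorem \ref{Th4} (iii)}

{\bf (1) The system with $N$ fixed.} The generator of \eqref{SDE} is $(\beta N)^{-1}(\Delta+\nabla\log p_N\cdot\nabla)$, where $p_N$ is the density of $\pi_N$. For smooth $V$, the diffusion killed on leaving a smooth, relatively compact subdomain of $\Delta_N$ is symmetric with respect to $p_N\,dx$. By Girsanov's theorem this property survives locally uniform approximation of $V$ and $V'$, so it holds for $V\in C^1$. Exhausting $\Delta_N$ and using Theorem \ref{Th1}, we see that $\pi_N$ is invariant.

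On each such subdomain, Girsanov's theorem compares the killed process with killed Brownian motion. So the transition probabilities are equivalent to Lebesgue measure on $\Delta_N$. By Doob's theorem \cite[Theorem 4.2.1]{DZ}, an invariant probability measure attracts the law from every starting point when the transition probabilities are mutually equivalent. Thus $\lambda_N(t)$ converges in law to $\pi_N$.

\medskip
{\bf (2) Necessity.} Letting $t\to\infty$ with $N$ fixed gives
$$
\int d_L(L_N,\mu_\infty)\,d\pi_N\le\sup_{t\ge0}\mathbb E\,d_L(L_N(t),\mu_t).
$$
As $N\to\infty$, the left side tends to $d_L(\mu_V,\mu_\infty)$. So uniform convergence forces $\mu_\infty=\mu_V$.

\medskip
{\bf (3) Sufficiency.} Suppose that $\mu_\infty=\mu_V$. Fix $\delta\in(0,1/4)$, and choose $T$ with $d_K(\mu_t,\mu_V)<\delta$ for $t\ge T$. Let $k=\lceil3\delta N\rceil$.

Let $\widetilde\lambda$ solve \eqref{SDE} on $[T,\infty)$, starting from an independent sample of $\pi_N$, with $\widetilde\lambda^{i+k}$ driven by $W^i$ (indices modulo $N$). Denote its empirical measure by $\widetilde L_N$. Since $F_{\mu_V}$ is uniformly continuous, the event
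$$
\Omega_N=\{d_K(L_N(T),\mu_V)<2\delta,\ \ d_K(\widetilde L_N(T),\mu_V)<\delta\}
$$
has probability tending to $1$. On $\Omega_N$ we have $d_K(L_N(T),\widetilde L_N(T))<k/N$, and therefore $\lambda_N^i(T)<\widetilde\lambda^{i+k}(T)$ for all $i\le N-k$.

The differences $\lambda_N^i-\widetilde\lambda^{i+k}$ are $C^1$ in time. By the strict inequality in Lemma \ref{order}, none of them can reach $0$. So on $\Omega_N$ we have $F_{L_N(t)}\ge F_{\widetilde L_N(t)}-k/N$ for all $t\ge T$. Since $\widetilde\lambda(t)$ has law $\pi_N$,
$$
\sup_{t\ge T}\mathbb P\Big(\inf_x(F_{L_N(t)}-F_{\mu_V})<-\delta-\frac kN\Big)\le\mathbb P(\Omega_N^c)+\pi_N\big(d_K(L_N,\mu_V)\ge\delta\big)\longrightarrow0 .
$$
The reflected coupling gives the corresponding upper bound. Hence
$$
\limsup_{N\to\infty}\ \sup_{t\ge T}\ \mathbb E\,d_L(L_N(t),\mu_t)\le5\delta .
$$
Theorem \ref{Th2} (ii) covers $[0,T]$, and $\delta$ is arbitrary. \fin

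\section{Double-well potentials and the conjectures of Li, Li and Xie}

\begin{corollary}\label{quartic}
Let $V(x)=\frac14x^4+\frac c2x^2$.

(i) If $c\ge-2$, every solution converges to $\mu_V$. If $c>-2$ and $\mu_0$ has compact support, the rate is exponential.

(ii) If $c<-2$, every solution converges, and there is a continuum of possible limits.

Consequently, for $1\le\beta<\infty$, the law of large numbers is uniform in time for all $\mu_0$, in the sense of Theorem \ref{Th4} (iii), if and only if $c\ge-2$.
\end{corollary}
{\it Proof}. For $c\ge-2$, the support of $\mu_V$ is $[-a,a]$ with $a^2=\frac23(\sqrt{c^2+12}-c)$, see \cite{Joh,DGM}. Therefore
$$
h(x)=x^2+\frac{a^2}2+c=x^2+\frac{\sqrt{c^2+12}+2c}3 ,
$$
which is positive on $\R$ when $c>-2$. So Theorem \ref{Th3} (ii) applies in this range. For $c=-2$, convergence to $\mu_V$ from compactly supported data is \cite[Theorem 1.1]{DGM}. Such data are $d_K$-dense, so Theorem \ref{Th2} (i) extends the convergence to all data. This proves (i).

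Let $c<-2$. Convergence is Theorem \ref{Th3} (i), and it remains to exhibit stationary measures. Put
$$
S(z)=\tfrac14V'(z)^2-z^2=\tfrac14z^2(z^2+c+2)(z^2+c-2).
$$
For small real $s$, the four simple zeros of $S$ persist under the following perturbation:
$$
S(z)-S(s)-S'(s)(z-s)=\tfrac14(z-s)^2\prod_{j=1}^4(z-e_j),\qquad e_1<e_2<s<e_3<e_4 .
$$
Define
$$
G(z)=\tfrac12V'(z)-\tfrac12(z-s)\prod_{j=1}^4(z-e_j)^{1/2},
$$
where the product behaves like $z^2$ at infinity. This function is analytic off $[e_1,e_2]\cup[e_3,e_4]$. Since $G(V'-G)=z^2+O(z)$, we have $G(z)\sim1/z$ at infinity. On both intervals its boundary values are
$$
G(x\pm i0)=\tfrac12V'(x)\mp i\pi\rho_s(x),\qquad\rho_s(x)=\frac{|x-s|}{2\pi}\prod_{j=1}^4|x-e_j|^{1/2}.
$$
So $\rho_s$, extended by zero, is a probability density with $H\rho_s=V'/2$ on its support, and is therefore stationary. These measures are distinct, because $s$ is the only double zero of $(V'/2-G)^2$. The last assertion follows from Theorem \ref{Th4} (iii). \fin

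Conjectures 6.2 and 6.3 of \cite{LLX} predict that $\mu_t\to\mu_V$ whenever $\mu_V$ has a single compact interval as its support and $V''$ is bounded below. The first of them also assumes uniform convexity outside a compact set. A tilted version of Biane's two-well example \cite{Bi} shows that both fail.

\begin{proposition}
There is a smooth $V$, with $V''=1$ outside a compact set, such that $\mu_V$ is the semicircle law on $[-2,2]$ and, for all $\mu_0$ in a nonempty $d_K$-open set, $\mu_t$ does not converge weakly to $\mu_V$.
\end{proposition}
{\it Proof}. Choose a smooth $V\ge x^2/2$ that equals $x^2/2$ outside $[3,17]$ and equals $(x-10)^2/2+100$ on $[8,12]$. Then $\Sigma_V\ge\Sigma_{x^2/2}$, with equality at the semicircle law on $[-2,2]$. So this law is $\mu_V$. Its translate $\nu$ by $10$ is stationary, and $d_K(\nu,\mu_V)=1$. If $d_K(\mu_0,\nu)<1$, Theorem \ref{Th2} (i) gives
$$
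d_K(\mu_t,\mu_V)\ge1-d_K(\mu_0,\nu)>0\qquad\text{for all }t .
$$
Since $\mu_V$ has no atoms, this excludes weak convergence to $\mu_V$. \fin

For confining potentials, Theorem \ref{Th3} (i) gives the corrected statement. The solution always converges, and its limit is $\mu_V$ for every initial value exactly when $\mu_V$ is the only stationary measure.

\end{document}
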